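\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ein}{\mathrm{Ein}}
\begin{document}
\begin{center}
{\Large\bf POMERON FUSION AND THE RELATION BETWEEN CENTRAL AND FORWARD SPECTRA IN SOFT p+Pb COLLISIONS AT LHC}

\vspace{.5cm}
A b s t r a c t
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

We solve the Quark-Gluon String Model for proton-nucleus collisions with an arbitrary local rule of Pomeron fusion, conserving momentum in every event. The dependence of the midrapidity density on the number of cut Pomerons determines the cluster probabilities exactly, and through them the spectra in the fragmentation region. When only the midrapidity suppression factor is known, we obtain optimal bounds on the momentum of the leading hadrons. We also show that the forward enhancement of about 1.5 predicted earlier for p+Pb collisions does not follow from the cut-off on the number of Pomerons used there, which gives less than 1.001 at $x_F\ge 1/2$.

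\newpage

\section{Introduction}

In a minimum bias p+Pb collision at $\sqrt{s_{NN}}=5$ TeV about 24 Pomerons are cut, and the midrapidity density measured by ALICE \cite{ALICE} is well below the sum of their independent contributions. The mechanism responsible for this may also affect the proton fragmentation region, which is now accessible to experiment \cite{LHCf,ZDC}.

Both regions were calculated by Merino, Pajares, and Shabelski \cite{MPS12} in the Quark-Gluon String Model (QGSM) \cite{KTM,KTMS}. They represented fusion by a maximal number of cut Pomerons, $n_{max}$ \cite{MPS08}. They found a suppression by a factor 1.7 at midrapidity and an enhancement by a factor 1.5 at $x_F\ge1/2$, and attributed the second to energy conservation. The same prescription was kept in later work \cite{AMS}.

The addition of the momenta of fused strings is an old idea, implemented in the String Fusion Model \cite{SFM}. Analytic treatments imposed momentum conservation on the average \cite{BFMP}, or estimated the inelasticity from the mean cluster size \cite{DEPP}. The binomial cluster distribution for one fixed fusion probability, and the cellular model of fusion, can be found in \cite{BPR,VK}. Correlations between central and forward production have been studied with event generators \cite{OBPW}. A recent analytic calculation \cite{LR} describes fusion by a fitted suppression factor, and considers only the central region. To our knowledge, none of these works gives a relation between the two regions which is independent of the chosen fusion rule.

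In the present paper we derive such a relation (Section 3). We then find exactly how much a single suppression factor says about the leading hadrons (Sections 4 and 5), and we revise the forward prediction of \cite{MPS12}. Our mathematical tools come from the theory of exchangeable partitions \cite{King,GHP}. All numbers below are obtained by hand from the displayed formulae.

\section{Cut Pomerons and their momenta in the Quark-Gluon String Model}

Let $w_n$ be the probability to cut $n\ge1$ Pomerons in a $pN$ collision, with $g(z)=\sum_n w_nz^n$ and $\bar n=g'(1)$. The probability of inelastic interaction with $\nu\ge1$ nucleons is
\begin{equation}
W(\nu)=\frac1{\sigma_A(\sigma)}\int d^2b\,\frac{t^\nu e^{-t}}{\nu!}\,,\qquad
\sigma_A(\sigma)=\int d^2b\,(1-e^{-t})\,,
\end{equation}
where $t=\sigma T(b)$, $\sigma$ is the inelastic $pN$ cross section, and $T(b)$ is the nuclear profile function. The total number $N$ of cut Pomerons has the distribution $P(N)$ given by
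\begin{equation}
\sum_NP(N)z^N=\sum_\nu W(\nu)\,g(z)^\nu\,.
\end{equation}

For numerical estimates we take the values of \cite{MPS12}: $\sigma=72$ mb, $\sigma_A=1900$ mb, $\av\nu=A\sigma/\sigma_A=7.9$, and $\bar n=3$. We use the quasi-eikonal weights \cite{TM}
\begin{equation}
w_n=\frac1{\Ein\,\zeta}\int_0^\zeta dt\,\frac{t^{n-1}e^{-t}}{n!}\,,\qquad
\Ein\,\zeta=\int_0^\zeta\frac{dt}t\,(1-e^{-t})\,.
\label{wn}
\end{equation}
Since $\bar n=\zeta/\Ein\,\zeta$, we have $\zeta\simeq8$, $w_1=0.376$, and $w_2=0.188$.

We will need a lower bound on the probability of the most peripheral events. The Woods-Saxon density of lead has radius 6.62 fm, diffuseness $d=0.546$ fm, and central value 0.16 fm$^{-3}$. It obeys $|d\rho/dr|\le\rho/d$, so that $|dt/db|\le t/d$. For any $b_0$,
\[
\sigma_AW(1)\ge2\pi b_0\int_{b_0}^\infty te^{-t}db\ge2\pi b_0d\,\bigl(1-e^{-t(b_0)}\bigr)\,.
\]
Inside the nuclear radius $\rho\ge0.08$ fm$^{-3}$, which gives $t(6\ {\rm fm})>3.2$. The right-hand side then exceeds 197 mb, and
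\begin{equation}
W(1)>0.1\,,\qquad P(1)>0.037\,,\qquad P(2)>0.018\,.
\label{low}
\end{equation}

Pomeron 1 is attached to the valence quark and diquark of the proton, and the others to sea pairs. In the standard energy sharing of the QGSM, each quark end has the weight $x^{-1/2}$ and the diquark has the weight $x^{a-3/2}$, with $a=3$ for $ud$ and $a=4$ for $uu$. Adding the two ends of each Pomeron gives the Dirichlet distribution
\begin{equation}
u(x_1,\dots,x_N)\propto x_1^{a-1}\,\delta\Bigl(1-\sum_ix_i\Bigr)\,.
\label{dir}
\end{equation}
The division of $x_i$ between the two ends is independent of $x_i$ and $N$. It can therefore be included in the fragmentation function of the Pomeron. Eq.~(\ref{dir}) is used only in the second half of Section 5, and the results before that hold for any energy sharing.

\section{Inclusive spectra in p+A collisions with Pomeron fusion}

A fusion rule divides the $N$ Pomerons at random into clusters. We make three assumptions.

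(i) The rule is symmetric. Its probabilities depend only on $N$, not on the labels of the Pomerons, their momenta, or the nucleons to which they are attached.

(ii) The rule is local. If one Pomeron is removed, the grouping of the others is distributed as in an event with $N-1$ Pomerons.

(iii) A cluster carries the sum of the momenta of its members, and its mean spectrum depends only on its own content. The plateau of a cluster of $k$ Pomerons is $\varphi(k)=k^\beta$ times that of one Pomeron, with $0\le\beta<1$ and $\varphi(0)=0$.

The value $\beta=0$ is the complete fusion assumed in \cite{MPS12}, and $\beta=1/2$ is the random addition of colour \cite{BP}. Conditions (i) and (ii) cover cellular fusion with any transverse profile and cells of any shape, both of which may fluctuate from event to event. Connected clusters of overlapping discs obey (i) but not (ii), since one disc can bridge two others.

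Let $c_N(k)$ be the probability that a given set of $k$ Pomerons forms exactly one cluster. For a given configuration of cut Pomerons, the inclusive spectrum of any secondary at any rapidity is
\begin{equation}
\frac{dn}{dy}=\sum_Cc_N(|C|)\,F_C(y)\,.
\label{spec}
\end{equation}
The sum runs over the non-empty subsets of Pomerons, and $F_C$ is the spectrum of the cluster $C$ averaged over the energy sharing. At energies high enough for all clusters to span the central region, the plateau in units of one Pomeron is
\begin{equation}
\mu(N)=\sum_{k=1}^N\binom Nk c_N(k)\,\varphi(k)\,,\qquad\mu(0)=0\,.
\end{equation}

Our first result is that this relation can be inverted. {\it For every rule obeying} (i)--(iii),
\begin{equation}
c_N(k)=\sum_{i=0}^{N-k}(-1)^i\binom{N-k}i\,q_{k+i}\,,\qquad
q_j=\frac{\Delta^j\mu(0)}{\Delta^j\varphi(0)}\,,
\label{inv}
\end{equation}
{\it where $\Delta f(N)=f(N+1)-f(N)$}. Thus, once the fragmentation of one cluster is given, the central saturation curve $\mu(N)$ fixes the whole of Eq.~(\ref{spec}).

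To prove it, let $\xi_i=1$ if Pomeron $i\ge2$ belongs to the cluster of Pomeron 1, and $\xi_i=0$ otherwise. By (ii) these variables extend to an infinite sequence, and by (i) its distribution is invariant under permutations. De Finetti's theorem \cite{Feller} states that such a sequence is a mixture of independent trials. That is, there is a probability measure $\lambda$ on $[0,1]$ such that, once $p$ is drawn from $\lambda$, the $\xi_i$ are independent with mean $p$. Using (i) for the sets which do not contain Pomeron 1, we get
\begin{equation}
c_N(k)=\int\lambda(dp)\,p^{k-1}(1-p)^{N-k}\,.
\label{cN}
\end{equation}
The probability that $j$ given Pomerons lie in a common cluster is $q_j=\int\lambda(dp)\,p^{j-1}$. Expanding $(1-p)^{N-k}$ gives the first part of Eq.~(\ref{inv}).

Now write $\varphi(k)=\sum_{j\ge1}\binom kj\Delta^j\varphi(0)$. The sum of $\binom kj$ over the clusters of an event counts the sets of $j$ Pomerons which lie in a common cluster, so its mean is $\binom Njq_j$. Hence
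\[
\mu(N)=\sum_{j\ge1}\binom Nj\,q_j\,\Delta^j\varphi(0)\,,
\]
and comparison with Newton's formula for $\mu$ gives $\Delta^j\mu(0)=q_j\Delta^j\varphi(0)$. Finally, $(-1)^{j-1}\Delta^j\varphi(0)$ equals 1 for $\beta=0$. For $0<\beta<1$ it equals
\[
\frac\beta{\Gamma(1-\beta)}\int_0^\infty(1-e^{-t})^j\,t^{-1-\beta}dt>0\,,
\]
as follows by taking differences of the same integral with $1-e^{-kt}$ in place of $(1-e^{-t})^j$, which equals $k^\beta$. The denominators in Eq.~(\ref{inv}) never vanish, and the proof is complete.

For $\beta=0$, where $\mu(N)$ is the mean number of clusters, these formulae reduce to relations known in occupancy theory \cite{Good,GHP}:
\begin{equation}
\mu(N)=\int\lambda(dp)\,\frac{1-(1-p)^N}p\,,\qquad
c_N(k)=(-1)^{k-1}\Delta^k\mu(N-k)\,.
\label{beta0}
\end{equation}
Cells which are hit with probabilities $p_i$ correspond to $\lambda=\sum_ip_i\delta_{p_i}$, and $L$ equal cells to $\lambda=\delta_{1/L}$. The most important parameter is the probability that two Pomerons fuse,
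\begin{equation}
q\equiv q_2=\frac{2-\mu(2)}{2-2^\beta}\,.
\label{q}
\end{equation}

The cut-off $\mu(N)=\min(N,n_{max})$ is not produced by any local rule. It has $\mu(2)=2$, so that $q=0$, $\lambda=\delta_0$, and $\mu(N)=N$ for all $N$. We treat it separately at the end of Section 5.

\section{Midrapidity density at LHC energies}

From now on we consider complete fusion, in which a cluster fragments as one Pomeron of the same momentum and $\beta=0$. Define
\begin{equation}
\epsilon(p)=1-g(1-p)\,,\qquad h(p)=\frac{\epsilon(p)}p=\sum_nw_n\sum_{j<n}(1-p)^j\,,
\end{equation}
\begin{equation}
\Psi(\epsilon)=\sum_\nu W(\nu)\sum_{j<\nu}(1-\epsilon)^j=\frac{\sigma_A(\epsilon\sigma)}{\epsilon\,\sigma_A(\sigma)}\,.
\end{equation}
The function $\epsilon$ is increasing and concave. The functions $h$ and $\Psi$ are convex, and they decrease from $\bar n$ to 1 and from $\av\nu$ to 1, respectively.

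Averaging Eq.~(\ref{beta0}) over $N$ gives the plateau $\mu_p=\int h\,d\lambda$ in $pp$ collisions and $\int h\,\Psi(\epsilon)\,d\lambda$ in p+A collisions. The nuclear modification factor is therefore
\begin{equation}
R_0=\av{\Psi(\epsilon)}_m\,,\qquad dm=\frac{h\,d\lambda}{\mu_p}\,,
\label{R0}
\end{equation}
where $m$ is a probability measure. Without fusion $R_0=\av\nu$, so the suppression factor is $S=\av\nu/R_0$.

Suppose that only $S>1$ is known. Let $p_*$ be the single value of $p$ which reproduces it:
\begin{equation}
S=\frac{A\,\epsilon_*\sigma}{\sigma_A(\epsilon_*\sigma)}\,,\qquad\epsilon_*=\epsilon(p_*)\,.
\label{pstar}
\end{equation}
This is the mean number of collisions at the reduced cross section $\epsilon_*\sigma$, a form familiar from the Additive Quark Model \cite{ASS}. Let $\lambda$ be supported on $[0,\bar p]$; the choice $\bar p=1$ is no restriction. {\it Then}
\begin{equation}
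p_*\le q\le f_*\,\bar p\,,\qquad
f_*=\frac{\gamma\bar n}{\gamma\bar n+(1-\gamma)h(\bar p)}\,,\qquad
\gamma=\frac{\av\nu-R_0}{\av\nu-\Psi(\epsilon(\bar p))}\,.
\label{qb}
\end{equation}

For the lower bound, Jensen's inequality in Eq.~(\ref{R0}) gives $\Psi(\epsilon_*)\ge\Psi(\av\epsilon_m)$, that is, $\av\epsilon_m\ge\epsilon_*$. By concavity $\av\epsilon_m\le\epsilon(\av p_m)$. Also $\av p_m\le q$, because the weight $h$ decreases with $p$. So $\epsilon(q)\ge\epsilon_*$, and $q\ge p_*$.

For the upper bound, $\Psi$ lies below its chord on $[0,\epsilon(\bar p)]$, which gives $\av\epsilon_m\le\gamma\,\bar p\,h(\bar p)$. With $f=q/\bar p$ we also have
\[
\mu_p\av\epsilon_m=\int p\,h^2d\lambda\ge f\bar p\,h(\bar p)^2\,,\qquad
\mu_p\le(1-f)\bar n+fh(\bar p)\,,
\]
the last by the convexity of $h$. Together these give $fh(\bar p)\le\gamma[(1-f)\bar n+fh(\bar p)]$, which is $f\le f_*$.

The two bounds are attained by
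\begin{equation}
\lambda=\delta_{p_*}\qquad\mbox{and}\qquad\lambda=(1-f_*)\,\delta_0+f_*\,\delta_{\bar p}\,.
\label{ext}
\end{equation}
These are actual cellular models whenever $1/p_*$ and $1/\bar p$ are integers, so the bounds cannot be improved in general.

To estimate $p_*$ we replace lead in Eq.~(\ref{pstar}) by a uniform sphere with the same r.m.s.\ radius, for which $T(0)=1.97$ fm$^{-2}$. Then
\[
S=\frac{2\tau/3}{1-2[1-(1+\tau)e^{-\tau}]/\tau^2}\,,\qquad\tau=\epsilon_*\sigma T(0)\,.
\]
The value $S=1.7$ of \cite{MPS12} requires $\tau=1.6$, or $\epsilon_*=0.113$. By Eq.~(\ref{wn}), $\epsilon(p)=\Ein(p\zeta)/\Ein\,\zeta$, and so $p_*\simeq0.04$. For $\bar p=1$ we have $\gamma=0.47$, and Eq.~(\ref{qb}) becomes
\begin{equation}
0.04\le q\le0.73\,.
\label{range}
\end{equation}
A stronger suppression, $S=2.5$, would give $p_*\simeq0.09$.

The lower end of this range is the usual picture of strings spread uniformly over the interaction area. If that area is $\sigma$, as considered in \cite{MPS08}, then $p_*=\pi r_s^2/\sigma$ gives a string radius $r_s\simeq0.3$ fm. At RHIC we have $\sigma=43.4$ mb and $\bar n=2.1$ \cite{MPS08}, so the same radius gives $p=0.067$, $\epsilon=0.13$, and $\tau=1.1$ for gold. The result is $S\simeq1.46$, to be compared with the value 1.5 quoted in \cite{MPS12}. One string radius thus reproduces the change of $S$ for which $n_{max}$ had to be refitted.

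The upper end is close to the case of wounded nucleon scaling \cite{BBC}. The plateau for $\nu$ struck nucleons is $\mu_\nu=\int d\lambda\,[1-(1-\epsilon)^\nu]/p$, so
\[
\mu_1-2\mu_2+\mu_3=-\int\lambda(dp)\,\frac{\epsilon^2(1-\epsilon)}p\,.
\]
If $\mu_\nu\propto\nu+1$ holds exactly for $\nu=1,2,3$, this integral vanishes and $\lambda$ is concentrated at $p=0$ and $p=1$. Then $\mu_\nu=q+(1-q)\bar n\nu$, and the scaling requires
\begin{equation}
q=\frac{\bar n}{\bar n+1}=\frac34\,.
\label{wound}
\end{equation}
Complete local fusion can give exact wounded nucleon scaling only if all Pomerons merge into one in three events out of four.

\section{Feynman-$x$ spectra at LHC energies}

In the proton fragmentation region the dependence on the target momenta drops out. The valence cluster has the momentum fraction $X=x_1+\sum_{i\ge2}\xi_ix_i$. We call its hadrons leading; they include the net baryons, since the sea clusters are charge symmetric. Let $D(z)=dn/dz\ge0$ be its fragmentation function, and $t_N(x)$ the probability that $X>x$ for $N$ Pomerons. The yield of leading hadrons above $x$ is
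\begin{equation}
n(>x)=\int_x^1dz\,D(z)\sum_NP(N)\,t_N(x/z)\,.
\label{yield}
\end{equation}
Their moments are $\av{X^s}\int dz\,z^sD(z)$.

Since $\av{\xi_i}=q$ and $\sum_ix_i=1$, we obtain the sum rule
\begin{equation}
\av X=q+(1-q)\av{x_1}\,.
\label{sum}
\end{equation}
It holds for every nucleus and centrality, and also for $\beta>0$, with $q$ read from the central region by Eq.~(\ref{q}). As an example, the law $\mu(N)\propto N/(1+\sqrt{N/4.2})$ fitted in \cite{LR} has $\mu(2)=1.76$. If it is due to local fusion, the valence cluster keeps on average at least 24\% of the beam momentum for $\beta=0$, and 40\% for $\beta=1/2$, on any target.

The bounds of Section 4 extend to the higher moments. Let $H$ be increasing and convex, for example $H(X)=X^s$ with $s\ge1$, and let $Y(p)$ be the value of $\av{H(X)}$ for $\lambda=\delta_p$. {\it Every local rule with suppression factor $S$ obeys}
\begin{equation}
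Y(p_*)\le\av{H(X)}\le(1-f_*)\,Y(0)+f_*\,Y(\bar p)\,,
\label{Hb}
\end{equation}
{\it with equality for the two measures in Eq.}~(\ref{ext}).

Indeed, let $\nabla_i$ denote the change produced by switching $\xi_i$ from 0 to 1. At fixed momenta, $Y'=\sum_i\av{\nabla_iH}\ge0$ by monotonicity, and $Y''=\sum_{i\ne j}\av{\nabla_i\nabla_jH}\ge0$ by convexity. So $\av H=\int Yd\lambda$ lies between $Y(q)$ and the chord value $Y(0)+(q/\bar p)[Y(\bar p)-Y(0)]$. Eq.~(\ref{qb}) then gives Eq.~(\ref{Hb}).

The two limits are very different. At the upper end of Eq.~(\ref{range}), $X=1$ in a fraction $q$ of all events. No event has a larger leading yield than one with $X=1$, so the p+Pb to $pp$ ratio of $n(>x)$ is at least $q$ at every $x$ and every centrality. The same holds with $q=3/4$ in the case of Eq.~(\ref{wound}), which can be tested against the observed fall of the forward energy with centrality \cite{ZDC}. At the lower end the effect is small, as we show next. Energy conservation and the value of $S$ therefore do not fix the forward enhancement.

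We now use the energy sharing of Eq.~(\ref{dir}) and write $n=N-1$. At fixed $p$, the number $J$ of sea Pomerons in the valence cluster is binomial with parameters $(n,p)$. Sums of Dirichlet variables have beta distributions, so $X$ has the beta distribution with parameters $(a+J,n-J)$, and $X=1$ if $J=n$. With $(a)_j=a(a+1)\cdots(a+j-1)$, its moment of order $s$ is
\[
\frac{(a)_n}{(a+s)_n}\,\frac{(a+s)_J}{(a)_J}=\frac{(a)_n}{(a+s)_n}\sum_j\frac{(-s)_j(-J)_j}{(a)_j\,j!}\,,
\]
by the Chu-Vandermonde identity. Since $\av{(-J)_j}=(-n)_jp^j$, averaging over $\lambda$ gives
\begin{equation}
\av{X^s}_N=\frac{(a)_n}{(a+s)_n}\sum_{j=0}^n\frac{(-s)_j(-n)_j}{(a)_j\,j!}\;\frac{\Delta^{j+1}\mu(0)}{\Delta^{j+1}\varphi(0)}\,.
\label{mom}
\end{equation}
This is the exact solution for the valence cluster, written in terms of the central saturation curve. The prefactor is the result without fusion. For integer $s$ only $\mu(1),\dots,\mu(s+1)$ enter.

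For integer $s$ and $N\to\infty$, Eq.~(\ref{mom}) tends to $q_{s+1}$, so the distribution of $X$ tends to $\lambda$. The limiting leading spectrum on a very thick target \cite{Ber}, which vanishes in the QGSM without fusion, is therefore determined by the central saturation curve.

By Jensen's inequality $\av{x_1}\ge a/(a+\av N-1)$. Eq.~(\ref{sum}) then shows that fusion multiplies the total energy of the leading hadrons by at most
\begin{equation}
1+q\,\frac{\av N-1}a\,,
\label{en}
\end{equation}
which is 1.31 for $q=0.04$, $\av N=24$, and $a=3$.

To bound the yield at large $x_F$, define
\[
\kappa=\sup_{N'\ge N}\frac{P(N')}{P(N)}\,,
\]
so that $\kappa=1$ for a non-increasing distribution. {\it If $\lambda$ is supported on $[0,\bar p]$, then for $x>\bar p$ and any fragmentation function}
\begin{equation}
1\le\frac{n(>x)_{\rm fusion}}{n(>x)_{\rm no\ fusion}}\le1+\kappa\,[E(x,\bar p)-1]\,,
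\label{ceil}
\end{equation}
{\it where}
\begin{equation}
E(x,p)=\frac x{x-p}\left[1+\frac{p\,(1-x)}{(x-p)\,[a-(a-1)x]}\right].
\end{equation}

The proof has three steps. First, $X$ is distributed as the $(a+J)$-th smallest of $M=a+n-1$ uniform random numbers. If $B(M,x)$ is an independent binomial variable, then at fixed $p$
\begin{equation}
t_N(x,p)={\rm Prob}\,[B(M,x)\le a-1+J]\,.
\label{tN}
\end{equation}
This increases with $p$, which proves the left inequality and allows us to put $p=\bar p$ in the right one. With $\omega=x/(1-x)$,
\[
r_N\equiv\frac{t_N(x,p)}{t_N(x,0)}=\left\langle\frac{\sum_{i\le a-1+J}\binom Mi\omega^i}{\sum_{i\le a-1}\binom Mi\omega^i}\right\rangle .
\]
When $N$ increases by one, the term $i$ is multiplied by $(M+1)/(M+1-i)$, which grows with $i$. Moreover, $J$ can only increase. Hence $r_N$ is non-decreasing, with $r_1=1$.

Second, we sum Eq.~(\ref{tN}) over $N$. The difference $B(n,x)-J$ is a random walk in $n$. It steps up with probability $x(1-p)$ and down with probability $p(1-x)$, and otherwise it stays in place. The probability never to be again at a given site after reaching it is the drift $x-p$. The mean time spent at a site $l$ is thus $1/(x-p)$ for $l\ge0$ and $\theta^{|l|}/(x-p)$ for $l<0$, where $\theta=p(1-x)/[x(1-p)]$. We need the time spent at $l\le a-1-B'$, where $B'$ is an independent binomial variable with parameters $(a-1,x)$. This gives
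\[
\sum_{N\ge1}t_N(x,p)=\frac1{x-p}\left[a-(a-1)x+\frac{p(1-x)}{x-p}\right].
\]
So $E(x,p)$ is the mean of $r_N$ with the weights $t_N(x,0)$.

Third, let $\hat P(N)=\sup_{N'\ge N}P(N')$. It is non-increasing, and $P\le\hat P\le\kappa P$. Chebyshev's inequality for the oppositely ordered sequences $\hat P$ and $r_N-1$ gives
\[
\sum_NP\,t_N(x,0)(r_N-1)\le(E-1)\sum_N\hat P\,t_N(x,0)\le\kappa(E-1)\sum_NP\,t_N(x,0)\,.
\]
Since $E$ decreases with $x$, the bound survives the convolution in Eq.~(\ref{yield}). This proves Eq.~(\ref{ceil}). Fusion cannot lower the leading yield in $pp$ collisions, so the same upper bound holds for the change of the nuclear modification factor.

For uniformly spread strings with $S=1.7$ we have $\bar p=0.04$, and $E(1/2,0.04)=1.11$ for both values of $a$. The enhancement above any $x_F\ge1/2$ is then at most $1+0.11\kappa$. We have not computed $\kappa$ for lead. A factor 1.5 would need $\kappa>4$, meaning that some number of Pomerons is over four times more probable than a smaller one.

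Finally we consider the prescription of \cite{MPS12}, in which an event with $N>n_{max}$ has the final state of an event with $N=n_{max}$. Here neither $\kappa$ nor assumptions (i)--(iii) are needed.

For the valence Pomeron, the cut-off adds at most $t_{n_{max}}(x,0)$ to the sum in Eq.~(\ref{yield}), while that sum is at least $P(1)$. The mean number of sea Pomerons above $x$ is $s_N=(N-1)(1-x)^{N+a-2}$. The cut-off adds at most $s_{n_{max}}$ to an average which is at least $P(2)s_2$. Both ratios decrease with $x$. {\it For every hadron species and every $x\ge1/2$ it follows that}
\begin{equation}
\frac{n(>x)_{\rm cut\mbox{-}off}}{n(>x)_{\rm no\ fusion}}-1\le\max\left\{\frac{t_{n_{max}}(1/2,0)}{P(1)}\,,\ \frac{(n_{max}-1)\,2^{2-n_{max}}}{P(2)}\right\}.
\label{cap}
\end{equation}

We take $n_{max}=25$, as in the conclusions of \cite{MPS12}. In the less favourable case $a=4$, Eq.~(\ref{tN}) gives
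\[
t_{25}(1/2,0)=\frac{1+27+351+2925}{2^{27}}<2.5\cdot10^{-5}\,.
\]
With Eq.~(\ref{low}), the right-hand side of Eq.~(\ref{cap}) is below $7\cdot10^{-4}$. The enhancement is therefore smaller than 1.001, instead of 1.5. Section 3 of \cite{MPS12} also prints the RHIC value $n_{max}=13$, and even then this crude bound stays below 1.48.

The reason is that events with 25 Pomerons contribute almost nothing at $x_F\ge1/2$, with or without the cut-off. A sizeable factor would appear if the events with $N>n_{max}$ were discarded and the others renormalized, but that would change the probability of peripheral collisions. We cannot tell whether this is the origin of the published number.

\section{Conclusions}

For local Pomeron fusion, the central and fragmentation regions are not independent. The saturation curve of the plateau gives all cluster probabilities through Eq.~(\ref{inv}), and the momentum distribution of the valence cluster through Eq.~(\ref{mom}). This replaces a numerical calculation with one fitted cut-off by an exact solution for the whole class of local rules.

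A single suppression factor carries less information, and Eq.~(\ref{Hb}) gives its optimal consequences. For $S=1.7$, the fraction of the sea momentum returned to the valence cluster can lie anywhere between about 4\% and 73\%. Uniformly spread strings realize the lower limit. They raise the total energy of the leading hadrons by a factor of at most 1.31, and their yield at $x_F\ge1/2$ by at most $1+0.11\kappa$. The cut-off $n_{max}=25$ raises the yield in that region by less than 0.1\%. A measured enhancement of 1.5 would therefore point to strongly inhomogeneous fusion, or to a mechanism outside assumptions (i)--(iii).

These statements are exact within the model, while the numerical value of $p_*$ is an estimate. We have neglected diffraction and the finite energy corrections to the plateau, and we have made no fit to data. The inversion formula does not cover connected percolation clusters, for which locality fails.

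\end{document}
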